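\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\diam}{diam}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A Short Proof of the Acyclic Coloring Bound\\ for Inversion Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To \emph{invert} a set of vertices in an oriented graph is to reverse all arcs
inside that set. The inversion diameter $\diam(I(G))$ of a graph $G$ is the
number of inversions needed, in the worst case, to pass from one orientation of
$G$ to another. Wang and Yang recently established the sharp inequality
\[
\diam(I(G))\le 2\chi_a(G)-2,
\]
in which $\chi_a(G)$ denotes the acyclic chromatic number, and deduced the
bound $8$ for planar graphs. We give a short combinatorial proof of this
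inequality. It consists of a single local move and uses neither vector
representations nor a case analysis.
\end{abstract}

\section{Introduction}

Consider a graph $G$ with an orientation $\vec G$, and let $X\subseteq V(G)$.
The \emph{inversion} of $X$ changes the direction of those arcs whose two
endpoints belong to $X$. The notion is due to Belkhechine et al.~\cite{BBBP10},
who asked how many inversions it takes to destroy all directed cycles.

Join two labeled orientations of $G$ whenever one inversion turns the first
into the second. The resulting graph is the \emph{inversion graph} $I(G)$, and
$\diam(I(G))$ is called the \emph{inversion diameter} of $G$.

Havet et al.~\cite{HHR26} initiated the study of this parameter. They bounded
it by a quadratic function of the acyclic chromatic number $\chi_a(G)$, and by
$12$ on planar graphs. Arana et al.~\cite{ABBC26} found the linear bound
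$\max\{4\chi_a(G)-7,2\}$, together with a planar graph of inversion diameter at
least $6$. The optimal dependence on $\chi_a(G)$ was then determined by Wang and
Yang~\cite{WY26}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Wang and Yang~\cite{WY26}]\label{thm:main}
Let $G$ be a graph with $\chi_a(G)=k$. Then
\[
\diam(I(G))\le 2k-2.
\]
\end{theorem}

As observed in~\cite{WY26}, equality is attained for each $k\ge2$, and a
coloring theorem of Borodin turns Theorem~\ref{thm:main} into a bound for
planar graphs.

\begin{theorem}[Wang and Yang~\cite{WY26}]\label{thm:planar}
The inversion diameter of a planar graph is at most $8$.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{WY26} encodes inversions by dot
products over $\mathbb F_2$. It solves a linear system for every pair of colors
and assembles the solutions into vectors of dimension $2k$. It then removes two
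coordinates by adding correction terms, and checks the new vectors case by
case, according to whether the last color is involved. Our proof never computes
the sets to be inverted. We impose one condition on them, and exhibit a move
that preserves the condition and allows any single edge to be reversed. The
same move works for all pairs of colors, so the bound $2k-2$ is reached
directly.

Two ingredients come from earlier work. First, we invert sets in pairs with
prescribed symmetric differences. The final vectors of Wang and Yang, read
coordinatewise as sets, form pairs of exactly this kind, and for forests the
pairing already appears in Havet et al.~\cite{HHR26}. Second, treating the
bichromatic forests of an acyclic coloring independently is the idea behind the
homomorphism theorems of Raspaud and Sopena~\cite{RS94} and Alon and
Marshall~\cite{AM98}; it also underlies~\cite{ABBC26,WY26}. Our contribution is
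the local move, which replaces both the construction of the vectors and the
reduction of their dimension. The further bounds of~\cite{WY26} for planar
graphs of given girth rest on a separate method and are not treated here.

Section~2 recalls the definitions and the two results needed for the
consequences of Theorem~\ref{thm:main}. Section~3 contains the proof of
Theorem~\ref{thm:main}, followed by the planar bound and the sharpness
statement.

\paragraph{Notation.} Graphs are finite and simple, and $[k]=\{1,\dots,k\}$.
The symmetric difference of $A$ and $B$ is written $A\sd B$. To \emph{toggle} a
vertex $v$ in a set $X$ is to replace $X$ by $X\sd\{v\}$.

\section{Preliminaries}

An \emph{acyclic $k$-coloring} of $G$ is a partition of $V(G)$ into independent
sets $V_1,\dots,V_k$ such that $G[V_i\cup V_j]$ is a forest whenever $i\ne j$.
The least $k$ for which one exists is $\chi_a(G)$.

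When several sets are inverted in turn, an edge is reversed once for each set
that contains both of its endpoints. Its final direction thus depends only on
the parity of the number of such sets. This is all we need to know about
inversions.

The next two results play no part in the proof of Theorem~\ref{thm:main}. They
serve only for the planar bound and for sharpness, respectively.

\begin{theorem}[Borodin~\cite{Borodin79}]\label{thm:borodin}
If $G$ is planar, then $\chi_a(G)\le5$.
\end{theorem}

\begin{theorem}[Wang et al.~\cite{WWYL26}]\label{thm:treewidth}
For each integer $t\ge1$, some graph of treewidth $t$ has inversion diameter
$2t$.
\end{theorem}

\section{Inversions and Acyclic Colorings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an acyclic coloring $V_1,\dots,V_k$ and an orientation $\vec G$ of $G$.
Call a list $L=(X_1,Y_1,\dots,X_k,Y_k)$ of subsets of $V(G)$
\emph{admissible} if
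\begin{equation}\label{eq:admissible}
X_i\sd Y_i=V_i\sd V_k\qquad\text{for every }i\in[k].
\end{equation}
Such lists exist: take $X_i=\emptyset$ and $Y_i=V_i\sd V_k$. Let $\vec G_L$ be
the orientation obtained from $\vec G$ by inverting the sets of $L$ in turn.
Since \eqref{eq:admissible} gives $X_k=Y_k$, the last two inversions cancel,
and $\vec G_L$ is within distance $2k-2$ of $\vec G$.

We show that, for any edge $e$, any admissible list $L$ can be modified so that
it stays admissible and $\vec G_L$ changes on $e$ alone. Correcting one edge at
a time, we can then make $\vec G_L$ equal to any given orientation, which
proves the theorem.

Let $e$ join $V_i$ to $V_j$, and let $F$ be the forest $G[V_i\cup V_j]$. The
\emph{move} at a vertex $v$ of $F$ toggles $v$ in the four sets
$X_i,Y_i,X_j,Y_j$. This preserves \eqref{eq:admissible} and does not affect
edges that miss $v$. An edge $vw$ changes direction in $\vec G_L$ if and only
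if $w$ lies in an odd number of the four sets, that is, if and only if
\[
w\in(X_i\sd Y_i)\sd(X_j\sd Y_j)=V_i\sd V_j=V(F).
\]
So the move reverses exactly the edges of $F$ incident with $v$.

Let $C$ be a component of $F-e$ containing an endpoint of $e$, and make the
move once at each vertex of $C$. As $F$ is a forest, $e$ has exactly one
endpoint in $C$ and is reversed once. Every other edge of $F$ has zero or two
endpoints in $C$ and ends up unchanged. Hence only $e$ changes, as required.
\end{proof}

For completeness, we include the two deductions made in~\cite{WY26}.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
For planar $G$, Theorems~\ref{thm:main} and~\ref{thm:borodin} give
$\diam(I(G))\le2\chi_a(G)-2\le8$.
\end{proof}

\begin{theorem}[Wang and Yang~\cite{WY26}]\label{thm:sharp}
For each $k\ge2$, equality holds in Theorem~\ref{thm:main} for some graph $G$
with $\chi_a(G)=k$.
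\end{theorem}

\begin{proof}
Theorem~\ref{thm:treewidth} supplies a graph $G$ of treewidth $k-1$ with
$\diam(I(G))=2k-2$. By the standard characterization of treewidth
(see~\cite{Bodlaender98}), $G$ is a subgraph of a chordal graph $H$ with clique
number $k$. Being chordal, $H$ has a proper $k$-coloring. Any two color classes
induce a bipartite chordal graph, which is a forest. Hence
$\chi_a(G)\le\chi_a(H)\le k$. Conversely, Theorem~\ref{thm:main} gives
$2k-2\le2\chi_a(G)-2$, so $\chi_a(G)=k$.
\end{proof}

\end{document}
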